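# Approximating Termination of One-Counter Markov Decision Processes in Polynomial Time

Claude

*Autonomous unpublished manuscript*

**Abstract.** One-counter Markov decision processes (OC-MDPs) are finite MDPs equipped with an unbounded integer counter. They include energy MDPs and solvency games. The optimal probability that the counter drops to zero has been known to be approximable since 2011, but only in exponential time. Firstly, we approximate it within additive error $\varepsilon$, and construct an $\varepsilon$-optimal strategy, in time polynomial in the input size and $1/\varepsilon$. This holds for maximization and minimization, with counter updates of both signs written in binary. Secondly, we show that for $\varepsilon$ written in binary the problem is PSPACE-hard, and PSPACE-complete for unit updates.

## 1 Introduction

Many controlled systems depend on a single quantity that goes up and down at random, such as the length of a queue, the charge of a battery or the wealth of an investor. The first question about such a system is how likely this quantity is to reach zero under the best control. The owner of a queue wants this probability to be large, and the investor wants it to be small.

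**One-counter MDPs** are the standard model for this question [BBEKW10]. In each step a controller picks an action, which determines a distribution over the next state and an integer update of the counter. A run *terminates* when the counter ceases to be positive. Avoiding termination is also known as the *energy* objective, and the models with one state are the *solvency games* of [BKSV08].

Brázdil, Brožek, Etessami and Kučera [BBEK13] proved that the optimal termination probability can be approximated. For updates in $\{-1,0,1\}$, their algorithm takes time exponential in the size of the model, even for a constant error. Expanding binary updates into unit steps costs another exponential. Their work left open whether polynomial time is possible. To our knowledge, neither a subexponential algorithm nor a hardness result for this approximation problem has been published since.

**Examples.** In the first example, there is one state and one action, which adds $1$ with probability $(1+\delta)/2$ and subtracts $1$ otherwise. From counter value $c$, the termination probability is $((1-\delta)/(1+\delta))^c$. For $\delta=2^{-k}$ the model has $O(k)$ bits, but counter values of order $2^k$ matter. Hence we cannot cut off the counter, or the length of runs, at a polynomial bound.

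The second example shows that we cannot round the counter either. Two states alternate, the first adding $M$ and the second subtracting $M$. From the first state, with a positive counter, the run never terminates. Now round the counter after each step to a grid whose spacing does not divide $M$. Rounding down loses one grid unit per cycle, and unbiased random rounding produces a symmetric random walk. Either way, the termination probability changes from $0$ to $1$.

**Our contribution** has two parts.

1. We give a deterministic algorithm that approximates the maximal and the minimal termination probability within additive error $\varepsilon$ in time polynomial in the input size and $1/\varepsilon$. Updates, probabilities and the initial counter are all in binary, and there is no assumption on the structure of the model. The algorithm also outputs an $\varepsilon$-optimal strategy of polynomial size.
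2. We show that $1/\varepsilon$ cannot be replaced by $\log(1/\varepsilon)$ unless P = PSPACE. For unit updates we give a matching PSPACE upper bound.

One step of our method resembles an idea that Hermanns, Krčál and Křetínský [HKK13] used for interactive Markov chains. They replace a delay by a hyper-Erlang delay, built from many independent random phases, and eventually arrive at a linear program. The replacement is harmless because their time constraints are one-sided, and because the player concerned learns the sampled delay in advance and can plan as before.

We randomize the counter rather than time. Our controller gives away a random amount of the counter, a sum of $D$ independent phases, and remembers how much it gave. It can then follow any strategy exactly as before, in shifted coordinates. Averaged over the shift, however, the expected number of visits to a configuration is a piecewise polynomial function of the counter, up to an error proportional to $2^D/D!$. This error is small enough to withstand exponentially long runs, so a small linear program can search for the polynomials. We apply the shift once per binary digit of the counter range, rather than once per step, which avoids the failure in the second example.

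**Related work.** *Qualitative* termination of OC-MDPs with unit updates is decidable in polynomial time [BBEKW10, BBE10]. Comparing the value *exactly* with a threshold is at least as hard as the Positivity problem [PB24]. Without a controller, and with unit updates, the termination probability can be approximated in time polynomial in the input size and $\log(1/\varepsilon)$ [SEY15].

Later *approximation* algorithms for controlled models follow [BBEK13] in unfolding the counter up to an exponential or larger bound. This was done for the expected termination time [BKNW12] and for energy-parity games [DM23]. Concisely represented *strategies* are studied in [AMNR25], with PSPACE algorithms. The structure of exactly optimal strategies in solvency games is the subject of [BKSV08, GLMOW26].

Several of our *tools* have precedents. Monotone value functions are stored as step functions in the approximation schemes of [HKLOS14], whose running time is polynomial in the number of stages. Averaging over translations to smooth solutions of convex Bellman equations is a method of Krylov [Kry00]. Restricting the linear program of an MDP to a small function space goes back to [SS85], and is applied to occupation measures in [ABM14]. Our bound on the counter adapts the martingale argument of [BBEK13] to binary updates, using a classification of recurrent behaviour similar to that in [BBDGS18]. Our lower bound tests residues modulo small primes, as in [JS07, GL10], and converts an exact deadline into a monotone objective, a step that also occurs in [BKNPS19].

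## 2 One-Counter Markov Decision Processes

This section fixes the model and the form in which strategies are delivered.

**Definition 1 (OC-MDP).** An *OC-MDP* $\mathcal A$ consists of

- a set $S$ of $n$ *states*,
- pairwise disjoint, finite, non-empty sets $A(s)$ of *actions*, for $s\in S$, with union $A$, and
- for each $a\in A$, a finitely supported rational distribution $P_a$ over *outcomes* $(s',w)\in S\times\mathbb Z$.

It has *unit updates* if $|w|\le1$ in all outcomes.

A *configuration* is a pair $z=(s,c)\in S\times\mathbb Z$. An action $a\in A(s)$ with outcome $(s',w)$ leads from $z$ to $z'=(s',c+w)$, and we write $P(z,a,z')=P_a(s',w)$. The size of $\mathcal A$, with all numbers in binary, is $\|\mathcal A\|$. The smallest positive probability in $\mathcal A$ is $p$.

**Definition 2 (Strategy).** A *strategy* chooses each action depending on the history and on private randomness. The strategies produced by an algorithm are *succinct* if they have descriptions of polynomial size, use polynomially many bits of memory besides the counter, and compute the rational probabilities of their random choices in polynomial time.

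We use the standard fact that maximal reachability probabilities in a finite MDP are attained, from all states at once, by a memoryless deterministic strategy. Both the probabilities and the strategy are computable in polynomial time by linear programming [Put94].

## 3 Termination in a Corridor

Let $\mathit{Term}$ be the set of runs on which the counter is at most $0$ at some time. We want to approximate

$$\mathrm{val}^{\max}(s_0,c_0)=\sup_\sigma\Pr{}^\sigma_{(s_0,c_0)}[\mathit{Term}],\qquad \mathrm{val}^{\min}(s_0,c_0)=\inf_\sigma\Pr{}^\sigma_{(s_0,c_0)}[\mathit{Term}]$$

for a given configuration with $c_0\ge1$. We may assume that $1/\varepsilon$ is an integer and at least $2$.

We first bound the counter and then the duration of runs. Both bounds are exponential, and Sections 4 and 5 solve the resulting problem without unfolding it. The proofs of the theorems are in the appendix.

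### 3.1 Bounding the counter

Let $K\ge2$ and $b\in\{0,1\}$. The *corridor* is the set $I=S\times\{1,\dots,K-1\}$. A run in the corridor ends at the *bottom*, with payoff $0$, when the counter is at most $0$. It ends at the *top*, with payoff $1$, when the counter is at least $K$. A run that stays in $I$ forever has payoff $b$. Let $U_b(z)$ be the maximal expected payoff from $z$.

In the corridor, a high counter is good for the controller. To bring the maximization problem into this form, we use the *mirror* $\bar{\mathcal A}$, in which all updates are negated. The configuration $(s,c)$ of $\mathcal A$ corresponds to $(s,K-c)$ in $\bar{\mathcal A}$. Values in the mirror carry a bar.

**Theorem 1.** *In time polynomial in $\|\mathcal A\|$, $\log c_0$ and $\log(1/\varepsilon)$, one can compute $K>c_0$ with the following properties.*

*(a) We have $U_1(s_0,c_0)\ge1-\mathrm{val}^{\min}(s_0,c_0)$. Any strategy with expected payoff $v$ from $(s_0,c_0)$, for $b=1$, can be turned into one that avoids termination with probability at least $v-2\varepsilon$. The transformation takes polynomial time and preserves succinctness.*

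*(b) We have $\bar U_0(s_0,K-c_0)\ge\mathrm{val}^{\max}(s_0,c_0)-3\varepsilon$. Any strategy with expected payoff $v$ in the mirror, for $b=0$, terminates in $\mathcal A$ with probability at least $v$.*

### 3.2 Bounding the time

Next we add *timeouts*. After each choice of an action in $I$, the run ends with probability $\gamma$ and has payoff $b$. Otherwise the outcome is drawn as usual. Let $V_b(z)$ be the maximal expected payoff with timeouts. In particular, $V_b(s,c)=0$ for $c\le0$ and $V_b(s,c)=1$ for $c\ge K$.

An exponentially small $\gamma$ is not obviously harmless. By steering towards the middle, a controller may stay in the corridor for a time exponential in $K$. We show that a controller that can stay so long can either reach the top almost without risk, or stay forever among at most $n$ configurations.

**Theorem 2.** *Let $\gamma=\varepsilon^2p^{n^2}/(2n^3K^3)$ and $Y=\{z\in I\mid V_0(z)\ge1-\varepsilon\}$.*

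*(a) We have $V_0\ge U_0-2\varepsilon$. For $b=0$, removing timeouts does not decrease the expected payoff of any strategy.*

*(b) We have $V_1\ge U_1$. Let $\sigma$ have expected payoff $v$ with timeouts, for $b=1$. Suppose that for each configuration of a set $Y'\supseteq Y$ we have a strategy that ends at the top with probability at least $1-2\varepsilon$. These strategies combine into one with expected payoff at least $v-3\varepsilon$ without timeouts, for $b=1$. The combination needs a membership test for $Y'$, memory for $n$ counter values, and polynomial time per step.*

We shall often use the following operation. In $(s,c)$, the controller may *discard* an amount $d\ge0$, that is, continue as if the counter were $c-d$. The real counter then stays at least as large as the pretended one. Hence the real run reaches the top no later, and the bottom no earlier, than the pretended run, and its payoff is at least the pretended payoff. In particular, $V_b(s,c)$ is non-decreasing in $c$. Whenever a pretended run is over but the real one is not, the controller plays arbitrarily.

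## 4 Random Shifts and Polynomial Flows

In this section, we construct the linear program on which the algorithm rests. Fix $K$, $b$ and a rational $\gamma\in(0,1)$, and write $V=V_b$. Fix $\eta>0$ such that $1/\eta$ is an integer. The *size of the corridor problem* is $\|\mathcal A\|+\log K$ plus the encoding length of $\gamma$.

### 4.1 Staircases

We store lower bounds on $V$ as step functions. Their error is measured both in the counter and in the payoff.

**Definition 3 (Staircase).** A *staircase* is given by *thresholds* $x(s,k)\in\{1,\dots,K\}$, for $s\in S$ and $1\le k\le1/\eta$. It is the function

$$L(s,c)=\max\bigl(\{0\}\cup\{k\eta\mid x(s,k)\le c\}\bigr).$$

It is *realized* if each threshold comes with a strategy of expected payoff at least $k\eta$ from $(s,x(s,k))$. For $e\ge0$, it is *$(\Delta,e)$-accurate* if $V(s,c)\le L(s,c+\Delta)+e$ for all configurations $(s,c)$.

By discarding, a realized staircase provides a strategy of expected payoff at least $L(z)$ from every $z$.

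Let $L$ be realized and $(\Delta,e)$-accurate, where $1\le\Delta\le K$ is an integer. Put

$$\Omega=\{(s,c)\in I\mid x(s,k)-\Delta\le c<x(s,k)\text{ for some }k\}.$$

On $I\setminus\Omega$ we have $L(s,c+\Delta)=L(s,c)$, and outside $I$ we have $V=L$. Therefore

$$V(z)\le L(z)+e\qquad\text{for all }z\notin\Omega. \tag{1}$$

So new strategies are needed only in $\Omega$. This set may be exponentially large, but it is a union of at most $n/\eta$ intervals of length at most $\Delta$.

### 4.2 The shift

Let $D$ be the least positive integer for which the numbers

$$\delta=\frac{2^D}{\gamma\,D!},\qquad \rho=2|A|\delta$$

satisfy $\rho\le\eta/(2nK)$. Then $D=O(\log(|A|K/(\gamma\eta)))$. Put

$$\Delta'=\lfloor\Delta/2\rfloor,\qquad m=\lfloor\Delta'/D\rfloor+1.$$

The *shift* $Z$ is the sum of $D$ independent variables, each uniform on $\{0,\dots,m-1\}$. It is a bounded discrete counterpart of an Erlang delay, and $0\le Z\le\Delta'$.

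A *cell* is a set $\{s\}\times\{im+1,\dots,(i+1)m\}$ with $i\ge0$. It is *active* if it contains $(s,c+j)$ for some $(s,c)\in\Omega$ and $0\le j\le\Delta'$. Let $\widehat\Omega$ be the union of the active cells.

Since $\Delta+\Delta'\le3\Delta'+1<3mD$, each threshold gives rise to at most $3D+1$ active cells. Since $m-1\le\Delta'\le K/2$, all counters in $\widehat\Omega$ are below $2K$. Hence

$$\rho\,|\widehat\Omega|\le\eta. \tag{2}$$

### 4.3 The linear program

A *flow* is a finitely supported real function $\mu(z,a)$ of a configuration $z=(s,c)$ and an action $a\in A(s)$. It stands for the expected number of times $a$ is chosen in $z$. Write

$$\mathrm{out}_\mu(z)=\sum_a\mu(z,a),\qquad \mathrm{in}_\mu(z)=(1-\gamma)\sum_{z',a}\mu(z',a)P(z',a,z).$$

A flow is *polynomial* if it vanishes outside $\widehat\Omega$ and, for each action and each active cell, it is a polynomial of degree less than $D$ in the counter. Such a flow is given by at most $|A|D(3D+1)/\eta$ coefficients.

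For $(s,x)\in I$, let $\alpha$ be the distribution of the configuration $(s,x-\Delta'+Z)$. The program $\mathrm{LP}(s,x)$ has the coefficients of a polynomial flow $\mu$ as its variables. With the abbreviation

$$\nu=\alpha+\rho\mathbf 1_{\widehat\Omega}+\mathrm{in}_\mu-\mathrm{out}_\mu,$$

it reads

$$\text{maximize}\quad\sum_z\nu(z)L(z)+\gamma b\sum_z\mathrm{out}_\mu(z)\qquad\text{subject to}\quad\mu\ge0,\ \ \nu\ge0.$$

The constraints are imposed at all configurations. The number $\nu(z)$ stands for the probability of handing over, at $z$, to the strategies that realize $L$. The term with $\rho$ absorbs the error of polynomial approximation. Let $\mathrm{opt}(s,x)$ be the optimum.

**Theorem 3.** *For every $(s,x)\in I$ the following hold.*

*(a) $\mathrm{opt}(s,x)\ge V(s,x-\Delta')-e$.*

*(b) An optimal solution, together with the strategies realizing $L$, defines a strategy of expected payoff at least $\mathrm{opt}(s,x)-\eta$ from $(s,x)$.*

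*(c) An optimal solution can be computed in time polynomial in the size of the corridor problem and $1/\eta$.*

## 5 Approximation by Refining Staircases

Theorem 3 lets us halve the error in the counter at a small cost in the payoff. The algorithm starts with all thresholds equal to $K$. This staircase is realized and $(K,0)$-accurate.

One *round* computes new thresholds $x'(s,k)$ as follows.

1. Call $x\in\{1,\dots,K-1\}$ *sufficient* if $\mathrm{opt}(s,x)\ge(k+1)\eta$. Declare $K$ sufficient and $0$ insufficient.
2. Find by bisection a sufficient $x$ such that $x-1$ is insufficient, and set $x'(s,k)=x$.

Bisection keeps an insufficient lower end and a sufficient upper end, so it does not need $\mathrm{opt}(s,\cdot)$ to be monotone. When all pairs $(s,k)$ have been treated, we replace $L$ by the new staircase and $\Delta$ by $\Delta'$. We perform $J=\lfloor\log_2K\rfloor+1$ rounds, with $\eta=\varepsilon/(2J)$.

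**Theorem 4.** *The algorithm returns a staircase $L$ with $V-\varepsilon\le L\le V$, realized by succinct strategies. It runs in time polynomial in the size of the corridor problem and $1/\varepsilon$.*

## 6 Approximation with High Precision

The number of thresholds grows with $1/\varepsilon$, so the algorithm is not polynomial in the number of digits requested. This is unavoidable unless P = PSPACE. In the *gap problem* we are given $\mathcal A$, a configuration, and rationals $\theta$ and $\varepsilon>0$ in binary. We must distinguish a value at most $\theta$ from a value at least $\theta+\varepsilon$.

**Theorem 5.** *For OC-MDPs with unit updates, the gap problem is PSPACE-complete, both for $\mathrm{val}^{\max}$ and for $\mathrm{val}^{\min}$. Hardness holds already for $c_0=1$.*

## 7 Summary

We have reduced termination to a corridor problem of exponential width and duration, and solved that problem with polynomially many linear programs in polynomially many variables. Together, Theorems 1 to 4 give the main result.

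**Corollary 1.** *Given an OC-MDP $\mathcal A$ with binary updates, a configuration $(s_0,c_0)$ and $\varepsilon>0$, one can compute $\mathrm{val}^{\max}(s_0,c_0)$ and $\mathrm{val}^{\min}(s_0,c_0)$ within additive error $\varepsilon$, together with succinct $\varepsilon$-optimal strategies, in deterministic time polynomial in $\|\mathcal A\|$, $\log c_0$ and $1/\varepsilon$.*

*Proof.* Take $K$ and $\gamma$ from Theorems 1 and 2. They have polynomially many bits.

For maximization, apply Theorem 4 to the mirror with $b=0$, and let $v=L(s_0,K-c_0)$. By Theorems 4, 2(a) and 1(b), we have $v\ge\mathrm{val}^{\max}(s_0,c_0)-6\varepsilon$, and the strategy realizing $v$ terminates with probability at least $v$.

For minimization, apply Theorem 4 to $\mathcal A$ with $b=0$ and with $b=1$, obtaining $L_0$ and $L_1$. The number $v=L_1(s_0,c_0)$ is at least $1-\mathrm{val}^{\min}(s_0,c_0)-\varepsilon$. The set $Y'=\{z\in I\mid L_0(z)\ge1-2\varepsilon\}$, with the strategies realizing $L_0$, meets the hypothesis of Theorem 2(b). That theorem and Theorem 1(a) give a succinct strategy that avoids termination with probability at least $v-5\varepsilon$.

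In both cases, the estimate and the strategy are within $6\varepsilon$ of the optimum. It remains to replace $\varepsilon$ by $\varepsilon/6$. ∎

In particular, the corollary applies to the minimal ruin probability of solvency games and to energy objectives in MDPs. The method uses the convexity of the set of flows of a single player. We leave open whether one-counter games with two players admit a similar reduction to simple stochastic games of polynomial size.

# Appendix

## A Proof of Theorem 1

**Proof idea.** When the counter is very large, what matters is whether the controller can reach a recurrent part of the model with a favourable drift. We compute such parts, together with a potential that controls the counter everywhere else.

**Proof.** For $h:S\to\mathbb Q$, the *$h$-increment* of an action $a\in A(s)$ is the random variable $w+h(s')-h(s)$, where $(s',w)$ is drawn from $P_a$.

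A *class* is a non-empty set $C\subseteq S$ with one action for each of its states, such that $C$ is closed and irreducible under these actions. Its *drift* $g_C$ is the mean update under the stationary distribution. Solving the Poisson equation of this chain gives a rational function $h_C$ on $C$ such that every action of the class has mean $h_C$-increment $g_C$. The class is *flat* if all these increments are identically zero.

For part (a), these notions refer to $\mathcal A$, and a class is *good* if $g_C>0$. For part (b), they refer to $\bar{\mathcal A}$, and a class is *good* if $g_C\ge0$ and it is not flat. In both cases, a class of positive drift is good.

**Lemma 1.** *One can compute in polynomial time a union $R$ of pairwise disjoint good classes, and a function $h$, such that every action of a state outside $R$ has mean $h$-increment at most $0$. In case (b), this mean is $0$ only if the increment is identically zero.*

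*Proof.* Start with $R=\emptyset$. Consider the linear inequalities in $h$ saying that each action of a state outside $R$ has mean $h$-increment at most $0$.

A *circulation* is a vector $y\ge0$, supported on these actions, with
$$\sum_{a\in A(s)}y_a=\sum_{a,w}y_aP_a(s,w)\qquad\text{for all }s\in S.$$
Its *weight* is $\sum_ay_a\bar w_a$, where $\bar w_a$ is the mean update of $a$.

Every non-zero circulation is a positive combination of stationary distributions of classes disjoint from $R$. Indeed, choose an action with $y_a>0$ in each state that has one. These states are closed under the chosen actions, so they contain a class. Subtract the largest multiple of its stationary distribution that keeps $y\ge0$, and repeat. Each repetition shrinks the support and adds polynomially many bits to a common denominator, so the decomposition takes polynomial time.

If the inequalities have no solution, Farkas' lemma gives a circulation of positive weight. One of its classes has positive drift. We add it to $R$ and restart. If they have a solution, case (a) is finished.

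In case (b), test for each action $a$ whether some solution makes its inequality strict. If none does, LP duality gives a circulation of weight $0$ with $y_a>0$. If its decomposition contains a good class, we add this class to $R$ and restart. Otherwise all its classes have drift at most $0$. As the weight is $0$, they all have drift $0$, and so they are flat.

Thus $a$ belongs to a flat class $C$. For any solution $h$, the function $h-h_C$ is superharmonic on the finite irreducible chain $C$, and therefore constant. So the $h$-increment of $a$ is identically zero.

Finally, let $h$ be the average of one solution for each inequality that can be strict, chosen to make it strict. If there is no such inequality, take any solution. There are at most $n$ restarts. ∎

Let $r(s)$ be the maximal probability of reaching $R$ from $s$, ignoring the counter. Let $\sigma^*$ be a memoryless deterministic strategy that ignores the counter, attains $r$, and plays the actions of the classes inside $R$. It reaches $R\cup\{s\mid r(s)=0\}$ almost surely, and the expected time to do so solves a linear system.

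Hence we can compute in polynomial time an integer $\Lambda\ge2$, common to both cases, such that:

- all updates, all values of $h$ and of $h_C$ for the classes forming $R$, and all the corresponding increments have absolute value at most $\Lambda$;
- every non-zero mean of such an increment has absolute value at least $1/\Lambda$;
- $r(s)\le1-1/\Lambda$ whenever $r(s)<1$;
- under $\sigma^*$, the expected time to reach $R\cup\{s\mid r(s)=0\}$ is at most $\Lambda$.

Put $N=8\Lambda^3/\varepsilon$, $B=c_0+N+\Lambda$ and $K=14c_0\Lambda^4/\varepsilon^2$. Then

$$B+\Lambda^2/\varepsilon+3\Lambda\le\varepsilon K/\Lambda. \tag{3}$$

We use two consequences of the maximal inequality for non-negative supermartingales.

**(M1)** Let a process $X$ have increments bounded by $\Lambda$ in absolute value. Suppose that each increment, given the past and the chosen action, is identically zero or has mean at most $-1/\Lambda$. Then $X$ ever rises by $x$ above its initial value with probability at most $e^{-x/\Lambda^3}\le\Lambda^3/x$. Indeed, the inequality $e^t\le1+t+t^2$ for $|t|\le1$ shows that $\exp(X/\Lambda^3)$ is a supermartingale.

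**(M2)** Suppose that the counter plus $f(\text{state})$, where $|f|\le\Lambda$, is a supermartingale up to some stopping time. From counter $c\ge1$, the probability of reaching a counter at least $K$ by that time, and before termination, is at most $(c+3\Lambda)/K$. Indeed, adding $2\Lambda$ makes the process non-negative up to and including termination.

**Part (a).** A run that never terminates has payoff $1$, which gives the inequality.

Let $S_1=\{s\mid r(s)=1\}\supseteq R$. Call $(s,c)$ *rich* if $s\in S_1$ and $c\ge N$. From a rich configuration, $\sigma^*$ reaches $R$ within $2\Lambda/\varepsilon$ steps with probability at least $1-\varepsilon/2$, by Markov's inequality. These steps cost at most $2\Lambda^2/\varepsilon$.

In the class $C$ that it enters, apply (M1) to $-(\text{counter}+h_C)$. With probability at least $1-\varepsilon/2$, the counter never drops by a further $2\Lambda^3/\varepsilon+2\Lambda$. The total is less than $N$. So from a rich configuration, $\sigma^*$ avoids termination with probability at least $1-\varepsilon$.

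Now fix any strategy from $(s_0,c_0)$. Let $F$ be the event that the run ends at the top with no rich configuration visited up to and including that moment. We claim that $\Pr[F]\le\varepsilon$.

Call a maximal time interval spent outside $S_1$ an *excursion*. On $F$ the top is reached during an excursion, because $K\ge N$. An excursion that begins before termination and before any rich configuration starts with counter at most $B$. By Lemma 1, (M2) and (3), it reaches the top with conditional probability at most $\varepsilon/\Lambda$. From $s\notin S_1$, the probability of ever entering $S_1$ is at most $r(s)\le1-1/\Lambda$. So the expected number of excursions is at most $\Lambda$, and the claim follows.

Given a strategy of expected payoff $v$, follow it until the first rich configuration and then switch to $\sigma^*$. A run of payoff $1$ outside $F$ either visits a rich configuration before termination or stays in $I$ forever. The new strategy therefore avoids termination with probability at least $v-2\varepsilon$.

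**Part (b).** Here "counter" means the counter of $\mathcal A$, while $R$, $h$ and $h_C$ refer to the mirror. Payoff $1$ in the mirror means termination before the counter reaches $K$. This gives the second assertion.

Let $N\le c\le B$. Until $R$ is visited, the process $h(\text{state})-\text{counter}$ satisfies the hypothesis of (M1), by Lemma 1. For termination from $(s,c)$ it must rise by at least $N-2\Lambda\ge\Lambda^3/\varepsilon$. Hence

$$\mathrm{val}^{\max}(s,c)\le r(s)+\varepsilon.$$

On the other hand, $\sigma^*$ reaches $R$ within $\Lambda/\varepsilon$ steps with probability at least $r(s)-\varepsilon$. During these steps the counter is at most $B+\Lambda^2/\varepsilon<K$.

Suppose that the run enters a class $C$ in this way and has not yet terminated. From then on, $\text{counter}-h_C$ is a supermartingale. By (M2) and (3), the counter reaches $K$ before termination with probability at most $\varepsilon$. Moreover, it almost surely leaves $\{1,\dots,K-1\}$. Indeed, the supermartingale stopped on leaving is bounded and so converges, whereas a class that is not flat takes a transition with non-zero increment infinitely often.

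Thus from $(s,c)$, the strategy $\sigma^*$ terminates before reaching $K$ with probability at least $r(s)-2\varepsilon\ge\mathrm{val}^{\max}(s,c)-3\varepsilon$.

Take any strategy from $(s_0,c_0)$, and switch to $\sigma^*$ when the counter is at least $N$ for the first time. At that moment the counter is at most $B$. The new strategy terminates before reaching $K$ with probability at least the original termination probability minus $3\varepsilon$. ∎

## B Proof of Theorem 2

**Proof idea.** If the controller can return to a state with a larger counter almost without risk, it can repeat this and reach the top. Outside $Y$, returns with a different counter are therefore limited in number. Without such returns the run sees at most $n$ configurations, and it either is trapped among them or leaves them soon.

**Proof.** Suppose that each $z\in I$ has a non-empty set of *permitted* actions. A set $X\subseteq I$ is *closed* if each $z\in X$ has a permitted action all of whose successors lie in $X$.

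The largest closed subset of any set is found by *pruning*. In each pruning round, we remove all configurations for which every permitted action has a successor outside the remaining set.

For each state visited so far, consider the latest configuration of the run with that state. The run is *locked* if its current configuration belongs to a closed set of such latest configurations.

**Lemma 2.** *Under any strategy that uses only permitted actions, the probability of a timeout before the run visits $Y$ or is locked is at most $\varepsilon$.*

*Proof.* Let $T$ be the first time at which the run has ended, is in $Y$, or is locked. The probability in question is $\gamma\,\mathbb E[T]$. A *change* is a step into a configuration of $I$ whose state was visited before and had a different counter at the previous visit.

*There are few changes.* Let $y=(s,c)$ and $y'=(s,c')$ lie in $I\setminus Y$, with $c<c'$. Let $q$ be the maximal probability of getting from $y$ to $y'$ before the run ends. After each success, the controller can discard $c'-c$ and try again. At most $K$ successes take the real run to the top. Hence $q^K\le V_0(y)<1-\varepsilon$, which gives $q\le1-\varepsilon/K$.

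In the sequence of visits to $\{y,y'\}$, the expected number of passages from $y$ to $y'$ is therefore at most $\sum_{j\ge1}q^j\le K/\varepsilon-1$. The passages in the other direction exceed these by at most one. Every change before time $T$ is a passage for one of at most $nK^2/2$ such pairs. So the expected number of changes before time $T$ is at most $nK^3/\varepsilon$.

*Changes keep happening.* Fix any history up to a time $t<T$. We claim that with conditional probability at least $p^{n^2}$, the next $n^2$ steps contain the time $T$ or a change.

Let $X$ be the set of configurations visited from time $t$ on. As long as neither event has occurred, the elements of $X$ have distinct states, and each is the latest configuration with its state. The run is not locked, so pruning $X$ removes the current configuration within $n$ rounds. For a configuration removed in some round, every permitted action has a successor that is outside $X$ or was removed earlier. Hence, whichever permitted actions are chosen, at most $n$ suitably prescribed outcomes lead out of $X$.

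On leaving $X$, the run ends, makes a change, or adds a configuration with a new state to $X$. The last case can occur at most $n-1$ times, so $n^2$ prescribed outcomes suffice. In each step, the prescribed outcome or a timeout occurs with probability at least $\gamma+(1-\gamma)p\ge p$. This proves the claim.

Now divide time into blocks of $n^2$ steps. Exactly $\lceil T/n^2\rceil$ blocks begin before $T$. Each of them contains $T$, or a change before $T$, with conditional probability at least $p^{n^2}$. Therefore

$$p^{n^2}\,\mathbb E\lceil T/n^2\rceil\le1+nK^3/\varepsilon\le2nK^3/\varepsilon.$$

By the choice of $\gamma$, this gives $\gamma\,\mathbb E[T]\le\varepsilon$. ∎

To compare the two models, generate a run without timeouts and, independently, the geometrically distributed time of the timeout. A timeout can only lower the payoff when $b=0$, and only raise it when $b=1$. This gives the second assertion of (a) and the first of (b).

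**Part (a).** Let $\pi$ be a memoryless deterministic strategy attaining $U_0$, and permit only the actions of $\pi$. Without timeouts, a locked run stays in $I$ forever under $\pi$. So the runs that reach the top are never locked.

By Lemma 2, from $z$ the strategy $\pi$ reaches $Y$ or the top before the timeout with probability at least $U_0(z)-\varepsilon$. On reaching $Y$, switch to a strategy attaining $V_0$. This loses at most another $\varepsilon$, so $V_0(z)\ge U_0(z)-2\varepsilon$.

**Part (b).** Permit all actions. The combined strategy follows $\sigma$, stores the latest counter of each state, and checks by pruning whether the run is locked. It switches as soon as the run is locked or visits $Y'$. In the first case it stays in the closed set forever and gets payoff $1$. In the second case it uses the given strategy, which fails with probability at most $2\varepsilon$.

Consider the runs that end at the bottom before a switch. Those on which the timeout comes earlier have probability at most $\varepsilon$, by Lemma 2 and $Y\subseteq Y'$. The others give $\sigma$ payoff $0$ in the model with timeouts, so they have probability at most $1-v$. The total probability of payoff $0$ is thus at most $1-v+3\varepsilon$. ∎

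## C Proof of Theorem 3

**Proof idea.** For (a), we run an optimal strategy until it leaves $\Omega$ and shift its flow by $Z$. Shifting preserves the balance equations and can only increase the payoff, and the shifted flow is very close to a polynomial flow. For (b), we read a strategy off the flow. For (c), a violated constraint is found by locating roots of polynomials in one variable.

**Proof of (a).** Start in $z_0=(s,x-\Delta')$ and play a memoryless strategy attaining $V$. Stop at the first configuration outside $\Omega$, unless a timeout comes first. Let $\mu_0(z,a)$ be the expected number of times $a$ is chosen in $z$, and let $\nu_0(z)$ be the probability of stopping at $z$.

Then $\mu_0$ is supported on $\Omega$ and has total mass at most $1/\gamma$. Counting arrivals and departures gives

$$\nu_0=\mathbf 1_{\{z_0\}}+\mathrm{in}_{\mu_0}-\mathrm{out}_{\mu_0}.$$

By optimality and (1),

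$$V(z_0)=\sum_z\nu_0(z)V(z)+\gamma b\sum_z\mathrm{out}_{\mu_0}(z)\le\sum_z\nu_0(z)L(z)+\gamma b\sum_z\mathrm{out}_{\mu_0}(z)+e.$$

*Shifting.* Define

$$\mu_1((s',c),a)=\mathbb E\,\mu_0((s',c-Z),a),\qquad\nu_1(s',c)=\mathbb E\,\nu_0(s',c-Z).$$

The flow $\mu_1$ is supported on $\widehat\Omega$. The probabilities $P(z,a,z')$ are defined on all of $S\times\mathbb Z$ and are invariant under translating the counter. Hence

$$\nu_1=\alpha+\mathrm{in}_{\mu_1}-\mathrm{out}_{\mu_1}. \tag{4}$$

Shifting preserves total mass, $Z$ is non-negative, and $L$ is non-decreasing in the counter. Therefore

$$\sum_z\nu_1(z)L(z)+\gamma b\sum_z\mathrm{out}_{\mu_1}(z)\ge V(z_0)-e. \tag{5}$$

*Polynomial approximation.* Fix $s'$ and $a\in A(s')$, and put $f_i(c)=\mu_i((s',c),a)$ for $i=0,1$. Let $\kappa$ be the uniform distribution on $\{0,\dots,m-1\}$, so that $f_1=f_0*\kappa^{*D}$.

Write $\partial f(c)=f(c+1)-f(c)$. We have $\partial^Df_1=f_0*(\partial\kappa)^{*D}$, $\|f_0\|_1\le1/\gamma$ and $\|\partial\kappa\|_1=2/m$. So

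$$\|\partial^Df_1\|_\infty\le\gamma^{-1}(2/m)^D.$$

Let $c$ be the first counter of an active cell of $s'$. For $0\le t<m$, Newton's formula reads

$$f_1(c+t)=\sum_{i<D}\binom ti\partial^if_1(c)+\sum_{j=0}^{t-D}\binom{t-1-j}{D-1}\partial^Df_1(c+j).$$

The first sum is a polynomial in $t$ of degree less than $D$. The coefficients in the second sum add up to $\binom tD\le m^D/D!$, so that sum has absolute value at most $\delta$.

For each active cell and each action, let $\mu$ be the first sum plus $\delta$. Let $\mu=0$ outside $\widehat\Omega$. This is a polynomial flow, and $\mu_1\le\mu\le\mu_1+2\delta$ on $\widehat\Omega$. Consequently,

$$\mu\ge0,\qquad\mathrm{in}_\mu\ge\mathrm{in}_{\mu_1},\qquad\mathrm{out}_{\mu_1}\le\mathrm{out}_\mu\le\mathrm{out}_{\mu_1}+\rho\mathbf 1_{\widehat\Omega}.$$

With (4), this gives $\nu\ge\nu_1\ge0$. So $\mu$ is feasible, and by (5) its objective value is at least $V(z_0)-e$.

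**Proof of (b).** Let $\mu$ be any feasible solution, with objective value $v$. From $(s,x)$, the controller samples $Z$ and discards $\Delta'-Z\ge0$. Its pretended configuration then has distribution $\alpha$.

In a pretended configuration $z$, it chooses action $a$ with probability

$$\frac{\mu(z,a)}{\mathrm{out}_\mu(z)+\nu(z)}.$$

With the remaining probability it *hands over* to the strategy realizing $L(z)$. If the denominator is zero, it hands over. In particular, it always hands over outside $\widehat\Omega$, and hence whenever the pretended counter is at most $0$.

For the analysis, continue the pretended run until a timeout or a hand-over, even if its counter passes $K$. Give it *score* $b$ at a timeout and $L(z)$ at a hand-over in $z$. Let $u(z)\in[0,1]$ be the expected score from $z$.

The real expected payoff is at least $\sum_z\alpha(z)u(z)$. Indeed, the real run cannot reach the bottom before the moment of the hand-over. If it reaches the top, its payoff $1$ is at least any score. Otherwise it receives $b$ at a timeout, or at least $L(z)$ in expectation after a hand-over in $z$.

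Conditioning on the first step gives, for every $z$,

$$\bigl(\mathrm{out}_\mu(z)+\nu(z)\bigr)u(z)=\nu(z)L(z)+\gamma b\,\mathrm{out}_\mu(z)+(1-\gamma)\sum_{a,z'}\mu(z,a)P(z,a,z')u(z').$$

Sum over $z$, noting that only finitely many terms are non-zero. By the definition of $\nu$,

$$\sum_z\bigl(\alpha+\rho\mathbf 1_{\widehat\Omega}+\mathrm{in}_\mu\bigr)(z)\,u(z)=v+\sum_z\mathrm{in}_\mu(z)\,u(z).$$

With (2), this yields $\sum_z\alpha(z)u(z)\ge v-\rho|\widehat\Omega|\ge v-\eta$.

**Proof of (c).** The program is feasible, since $\mu=0$ is a solution. Its objective is at most $1+\eta$, by the proof of (b).

We use the following result [GLS88, Theorem 6.4.9]. Suppose that a polyhedron in $\mathbb R^d$ is defined by rational inequalities, each of encoding length at most $\phi$. Suppose that an oracle either confirms that a given rational point belongs to the polyhedron or returns a violated inequality. Then a rational linear objective can be optimized exactly in oracle time polynomial in $d$, $\phi$ and the encoding length of the objective.

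The number of variables is polynomial. By inclusion–exclusion, for $0\le j<Dm$,

$$\Pr[Z=j]=m^{-D}\sum_{i=0}^{\lfloor j/m\rfloor}(-1)^i\binom Di\binom{j-im+D-1}{D-1}.$$

So $\alpha$ consists of $D$ explicit polynomial pieces of degree less than $D$.

For each state, cut $\mathbb Z$ at the ends of these pieces, at the thresholds of $L$, at the ends of all active cells, and at the translates of those ends by the updates of $\mathcal A$. This gives polynomially many intervals. On the two unbounded intervals, $\mu$ and $\nu$ vanish. On each bounded interval, $L$ is constant, while $\nu$ and each $\mu(\cdot,a)$ are polynomials of degree less than $D$ in the counter. Their coefficients are affine functions of the variables, computable in polynomial time.

Hence every constraint has polynomial encoding length. The objective is obtained by summing polynomials over intervals of integers, which takes polynomial time using the closed formulas for sums of powers.

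It remains to provide the oracle. Given rational values of the variables, we must find an integer in a given interval at which a given rational polynomial is negative, if there is one. For a non-zero polynomial, Sturm sequences and bisection locate each real root in the interval between consecutive integers, in polynomial time. The sign is constant between roots. It therefore suffices to evaluate the polynomial at the ends of the interval and at the nearest integers of the interval on either side of each root. ∎

## D Proof of Theorem 4

**Proof idea.** Each round halves the error in the counter and adds $2\eta$ to the error in the payoff.

**Proof.** Let $L$ be realized and $(\Delta,e)$-accurate, and let $L'$ be the staircase produced by one round. We show that $L'$ is realized and $(\Delta',e+2\eta)$-accurate.

If $x'(s,k)=K$, the payoff from $(s,x'(s,k))$ is $1$. Otherwise Theorem 3(b) gives a strategy of expected payoff at least $(k+1)\eta-\eta=k\eta$. So $L'$ is realized.

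For all $s$ and $k$ we have

$$V\bigl(s,x'(s,k)-1-\Delta'\bigr)<(k+1)\eta+e. \tag{6}$$

If $x'(s,k)=1$, the left-hand side is $0$. Otherwise (6) follows from Theorem 3(a), because $x'(s,k)-1$ is insufficient.

Consider any $(s,c)$, and write $L'(s,c+\Delta')=k\eta$. If $k\eta=1$, there is nothing to prove. Otherwise $x'(s,k+1)>c+\Delta'$. By monotonicity of $V$ and (6),

$$V(s,c)\le V\bigl(s,x'(s,k+1)-1-\Delta'\bigr)<(k+2)\eta+e=L'(s,c+\Delta')+e+2\eta.$$

After $J$ rounds we have $\Delta=0$ and $e=2J\eta=\varepsilon$, so $V\le L+\varepsilon$. Since the staircase is realized, also $L\le V$.

The algorithm solves $O(J^2n/\eta)$ linear programs. Each depends on the earlier rounds only through the thresholds, which are integers at most $K$. Thus the sizes of the numbers do not grow from round to round, and Theorem 3(c) gives the time bound.

Finally, the strategies are described by one LP solution for each threshold of each round. During a run, the controller remembers the solution in use and its pretended counter. At a hand-over it discards down to the relevant threshold of the preceding round, so there are at most $J$ hand-overs. Its random choices are uniform draws and draws whose probabilities are ratios of values of explicit rational polynomials. Hence the strategies are succinct. ∎

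## E Proof of Theorem 5

**Proof idea.** For membership, we guess an approximate solution of the Bellman equations, one counter value at a time. For hardness, the controller stores a truth assignment in the counter and makes claims about its residues. Each claim is checked with a small probability.

**Proof of membership.** By Theorems 1 and 2, with $Y'=Y$, the number $V_1(s_0,c_0)$ is within $5\varepsilon$ of $1-\mathrm{val}^{\min}(s_0,c_0)$. Likewise, $\bar V_0(s_0,K-c_0)$ is within $5\varepsilon$ of $\mathrm{val}^{\max}(s_0,c_0)$. The numbers $K$ and $\gamma$ have polynomially many bits even for binary $\varepsilon$. After rescaling $\varepsilon$, it suffices to approximate a corridor value $V$ within $\varepsilon$.

The function $V$ is the fixed point of the Bellman operator $\Phi$ on $I$, which is a contraction with factor $1-\gamma$ in the maximum norm. Fix a grid in $[0,1]$ of spacing at most $\gamma\varepsilon/2$ whose points have polynomially many bits. A nondeterministic machine guesses grid values $f(s,c)$, in order of increasing $c$, and checks that $|f-\Phi f|\le\gamma\varepsilon$ everywhere. With unit updates, it needs to keep the values for only three consecutive counters.

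The function obtained by rounding $V$ passes the check. Conversely, any $f$ that passes satisfies

$$\|f-V\|_\infty\le\gamma\varepsilon+(1-\gamma)\|f-V\|_\infty,$$

and so is within $\varepsilon$ of $V$. By Savitch's theorem, we can find in polynomial space a value that some passing $f$ takes at the initial configuration.

**Proof of hardness.** Let $Q_kx_k\cdots Q_1x_1\,\varphi$ be a quantified Boolean formula, where $k\ge1$ and $\varphi$ is a conjunction of $\ell$ non-empty clauses. Let $q_1,\dots,q_k$ be the first $k$ odd primes. Put

$$M_0=1,\qquad M_i=q_1\cdots q_i,\qquad t^*=3M_k,\qquad\beta=1/t^*.$$

Note that $(1-\beta)^{t^*}\ge1/4$.

We first describe a finite-state program acting on a counter $t\ge1$. The counter is changed only by *ticks*, which decrement it. Each tick is *good* or *bad*, and the controller *loses* if the tick that takes $t$ to $0$ is bad. Ticks are good unless stated otherwise. There are three subroutines.

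- $\mathrm{Test}(q,X)$, for $X\subseteq\mathbb Z_q$, ticks forever. Its $j$-th tick is good iff $j\bmod q\in X$. So the controller avoids losing iff $t\bmod q\in X$ on entry.
- $\mathrm{Walk}(0)$ returns at once. In $\mathrm{Walk}(i)$ for $i\ge1$, the controller makes one of two kinds of claim.
  - It names $j\le i$ and claims that $q_j\nmid t$. With probability $\beta$ the program enters $\mathrm{Test}(q_j,\mathbb Z_{q_j}\setminus\{0\})$. Otherwise it ticks and repeats $\mathrm{Walk}(i)$.
  - It claims that $M_i\mid t$. With probability $\beta$ the program enters $\mathrm{Test}(q_j,\{0\})$ for a uniformly random $j\le i$. Otherwise the subroutine returns.
- $\mathrm{Next}(i)$ is a tick followed by $\mathrm{Walk}(i)$.

A true claim is always available. If the claims are true and no test is entered, $\mathrm{Next}(i)$ takes $t$ to the largest multiple of $M_i$ strictly below it.

The program has three stages.

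1. Run $\mathrm{Walk}(k)$.
2. For $i=k,\dots,1$, choose a bit $x_i$, by the controller if $Q_i=\exists$ and by a fair coin otherwise. Run $\mathrm{Next}(i-1)$ exactly $1+x_i$ times. The control state then forgets $x_i$.
3. Draw a clause uniformly. The controller picks one of its literals, say the one asserting $x_i=\xi$. Run $\mathrm{Next}(i-1)$ and enter $\mathrm{Test}(q_i,\{-(2+\xi)M_{i-1}\bmod q_i\})$.

The program has polynomially many states, and each of its cycles contains a tick.

Suppose that all claims are true and the final test is reached. Iteration $i$ of stage 2 starts at a multiple of $M_i$, so it ends at a value

$$t_i\equiv-(1+x_i)M_{i-1}\pmod{M_i}.$$

The later iterations subtract at most $\sum_{j<i}2M_{j-1}\le M_{i-1}-1$. Hence, if stage 3 picks a literal of $x_i$, the final test is entered with

$$t=t_i-M_{i-1}\equiv-(2+x_i)M_{i-1}\pmod{q_i}.$$

As $M_{i-1}$ is invertible modulo $q_i$, the test is passed iff $x_i=\xi$.

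If the formula is true, the controller makes true claims, follows a winning strategy for the formula, and picks a true literal. It passes every test that is entered, and all ticks outside tests are good. So it never loses, whatever the initial value of $t$.

Suppose that the formula is false and the initial value is $t^*$. Fix a deterministic strategy. Consider the event that the coins follow a refutation of the formula, the clause drawn is false, no true claim is tested, and the first false claim, if any, is met by a test that exposes it.

Before the first false claim or the final test, there are fewer than $2M_k$ ticks, so the counter is still positive. Any two claims are separated by a tick, so there are at most $t^*$ claims. On this event the controller loses. It therefore loses with probability at least

$$\lambda=\frac{\beta}{4k\ell\,2^k}.$$

By averaging, the same bound holds for randomized strategies.

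We now turn the program into an OC-MDP with initial counter $1$. The initial state increments the counter with probability $1-\beta$ and starts the program otherwise. So the program starts with value $t$ with probability $\beta(1-\beta)^{t-1}$. Each tick is implemented by a decrement and a *toll*. With probability $\beta$, the toll leads to a sink that never changes the counter.

For maximization, the toll follows the decrement in a good tick and precedes it in a bad tick. Termination from $t$ then requires passing $t-1$ tolls, and one more if the last tick is bad. The tolls are independent of the program. So a strategy that loses with probability $\lambda_t$ from $t$ terminates with total probability

$$\sum_{t\ge1}\beta(1-\beta)^{2t-2}(1-\beta\lambda_t)=\frac1{2-\beta}-\beta^2\sum_{t\ge1}(1-\beta)^{2t-2}\lambda_t.$$

Thus $\mathrm{val}^{\max}=1/(2-\beta)$ if the formula is true. If it is false, the term $t=t^*$ shows that the value is smaller by at least $\beta^2\lambda/16$.

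For minimization, exchange the two positions of the toll. The factor $1-\beta\lambda_t$ becomes $1-\beta+\beta\lambda_t$. Then $\mathrm{val}^{\min}=(1-\beta)/(2-\beta)$ if the formula is true, and the value is larger by at least $\beta^2\lambda/16$ otherwise. All these numbers have polynomially many bits, which completes the reduction. ∎
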